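\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\F{{\mathbb F}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\B{\mathcal B}
\def\L{\mathcal L}
\def\SS{\mathcal S}
\def\T{\mathcal T}
\def\m{\mathfrak m}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Triangular sequences and Paz's bound for the length of matrix generating sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Paz conjectured that every generating set of the algebra of $n\times n$ matrices has length at most $2n-2$. We prove this sharp bound, over every field and for every $n$, whenever some linear combination of the generators has an eigenvalue with a unique largest Jordan block. In particular, it suffices to have one simple eigenvalue, or a minimal polynomial of degree greater than $n/2$. More generally, the bound holds whenever a triangularizable set of linear combinations generates an algebra containing a matrix of rank one. The proof uses a new method of triangular sequences. The conjecture in full generality remains open.
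\end{abstract}

\section{Introduction}

Throughout the paper $\F$ is a field, $n\ge2$, and $M_n(\F)$ is the algebra of $n\times n$ matrices acting on the column space $V=\F^n$. Let $\SS$ be a finite subset of $M_n(\F)$. A {\em word of length $k$} in $\SS$ is a product of $k$ elements of $\SS$; the word of length $0$ is the identity matrix $I$. We denote by $\L_k(\SS)$ the linear span of the words of length at most $k$, and by $\L(\SS)$ the span of all words. The set $\SS$ is {\em generating} if $\L(\SS)=M_n(\F)$. The degree of the minimal polynomial of a matrix $X$ is denoted by $\deg X$.

\begin{definition}
The {\em length of the set} $\SS$ is $l(\SS)=\min\{k\ge0:\L_k(\SS)=\L(\SS)\}$. The {\em length of the algebra}, $l(M_n(\F))$, is the greatest length of a generating set.
\end{definition}

For non-associative algebras of a given dimension, the greatest possible length was found by Guterman and Kudryavtsev \cite{GK}. For the matrix algebra, where the subject began, the exact value has been conjectured since 1984.

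\begin{conjecture}[\cite{Paz}]\label{paz}
For every field $\F$ one has $l(M_n(\F))=2n-2$.
\end{conjecture}

Paz proved a quadratic upper bound. Pappacena \cite{Pap} reduced it to $O(n^{3/2})$, and Shitov \cite{Sh} to $2n\log_2n+4n-4$. Sprung \cite{Spr} has recently obtained $2n\log_2n-2n\log_2\log_2n+5n$.

The conjectured value $2n-2$ has been established as a bound for several classes of generating sets. Among them are the sets containing a matrix with $n$ distinct eigenvalues \cite{Pap}, the sets with a Poincar\'e--Birkhoff--Witt property \cite{CD}, and the complex pairs containing a matrix of rank one \cite{LR}. The sharp result closest to ours is due to Guterman, Laffey, Markova and \v Smigoc.

\begin{theorem}[{\cite[Theorems 2.4 and 2.5]{GLMS}}]\label{glms}
If a generating set $\SS$ of $M_n(\F)$ contains a matrix $X$ with $\deg X\ge n-1$, then $l(\SS)\le2n-2$.
\end{theorem}

Weaker conditions on $X$ have led to weaker bounds, such as \cite[Theorem 3.1]{GLMS} and the following results of Markova and Wang. We quote both from \cite{Wang}.

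\begin{theorem}[{\cite[Theorem 8.2]{Mar}, \cite{Wang}}]\label{mw}
Let $\F$ be algebraically closed, $\SS$ be a generating set of $M_n(\F)$, and $X\in\SS$.
\begin{enumerate}
\item If $X$ has an eigenvalue with a unique largest Jordan block, then $l(\SS)\le2n+\deg X-3$.
\item If $\deg X>n/2$, then $l(\SS)\le3n-5$.
\end{enumerate}
\end{theorem}

In both cases some polynomial in $X$ has rank one. The standard way to use a matrix of rank one goes back to Pappacena \cite[Theorem 4.1]{Pap} and was refined by Shitov.

\begin{theorem}[{\cite[Corollary 7]{Sh}}]\label{shitov}
If $\SS$ is a generating set of $M_n(\F)$, $k\ge2$, and $\L_k(\SS)$ contains a matrix of rank one, then $l(\SS)\le2n+k-4$.
\end{theorem}

Here the number of letters needed to produce the matrix of rank one is added to the bound. We show that when this matrix comes from a triangularizable set, all these letters can be recovered. This gives our main result.

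\begin{theorem}\label{main}
Let $\F$ be an arbitrary field and $\SS$ be a generating set of $M_n(\F)$. Let $\T$ be a finite set of linear combinations of $I$ and the elements of $\SS$, with coefficients in the algebraic closure $\overline\F$. Suppose that $\T$ is simultaneously triangularizable and that the $\overline\F$-algebra generated by $\T$ and $I$ contains a matrix of rank one. Then
\[l(\SS)\le2n-2.\]
\end{theorem}

Taking a single matrix for $\T$, we replace both bounds of Theorem \ref{mw} by $2n-2$, and so weaken the condition $\deg X\ge n-1$ of Theorem \ref{glms} to $\deg X>n/2$. The conjectured bound also follows for all generating sets whose joint characteristic polynomial has a non-repeated factor, and for all generating sets of nonnegative matrices. The same proof improves Theorem \ref{shitov} to $l(\SS)\le2n-2+k-\deg X$ for any $X\in\L_1(\SS)$ with $\deg X\le k$. We do not prove Conjecture \ref{paz} in full; Remark \ref{open} describes what is left.

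The method is to build a complete flag of $V$ from the images of matrices in $\L_{n-1}(\SS)$. Once the flag is known, the algebra is filled row by row. This last step follows the idea used for matrices of small rank in \cite{Pap} and for nonderogatory matrices in \cite{GLMS}. What is new is the construction of the flag when $\T$ alone does not provide it, and the inequality of Proposition \ref{exchange}, which keeps the count of letters exact.

Section 2 collects two standard facts. Section 3 introduces triangular sequences. In Section 4 we define the depth of a triangularizable set and prove the main inequality for it. Section 5 contains the upper bound and an example attaining it. Section 6 applies the bound to particular classes of generating sets and to unitary similarity.

\section{Properties of the length in the matrix case}

\begin{lemma}\label{extension}
Let $\mathbb K$ be an extension of $\F$. A generating set of $M_n(\F)$ is a generating set of $M_n(\mathbb K)$, and its length is the same over both fields.
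\end{lemma}
\begin{proof}
The number $\dim\L_k(\SS)$ is the rank of a finite family of vectors with coordinates in $\F$. This rank does not change when the field is extended.
\end{proof}

\begin{lemma}\label{row}
Let $\SS$ be a generating set of $M_n(\F)$ and $\varphi$ be a nonzero row vector. Then $\varphi\L_{n-1}(\SS)$ is the space of all row vectors.
\end{lemma}
\begin{proof}
The spaces $\varphi\L_k(\SS)$ increase with $k$, starting from dimension one. If two consecutive spaces coincide, then they are invariant under right multiplication by $\SS$, hence by $M_n(\F)$, and so contain all row vectors. Thus the dimension grows at every step until it reaches $n$.
\end{proof}

\section{Triangular sequences and their basic properties}

In this section $\SS$ is a fixed generating set of $M_n(\F)$.

\begin{definition}
Let $A_1,\ldots,A_r$ be matrices, $r\ge0$. Put $Y_0=0$ and $Y_i=A_1V+\ldots+A_iV$. The sequence $(A_1,\ldots,A_r)$ is {\em triangular} if $\dim Y_i\le\dim Y_{i-1}+1$ for $i=1,\ldots,r$. Its {\em range} is $Y_r$. A subspace of $V$ is {\em $k$-reachable} if it is the range of a triangular sequence with all terms in $\L_k(\SS)$.
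\end{definition}

Thus each term has rank at most one modulo the images of the preceding terms, although its own rank may be large. The zero subspace is $0$-reachable, and a $k$-reachable subspace is $k'$-reachable for all $k'\ge k$.

\begin{lemma}\label{operations}
\begin{enumerate}
\item The concatenation of two triangular sequences is triangular. Hence a sum of $k$-reachable subspaces is $k$-reachable.
\item If $Y$ is $k$-reachable and $B\in\L_j(\SS)$, then $BY$ is $(k+j)$-reachable.
\end{enumerate}
\end{lemma}
\begin{proof}
1. If $AV$ has dimension at most one modulo a subspace, then the same is true modulo any larger subspace.

2. Let $(A_1,\ldots,A_r)$ be a triangular sequence in $\L_k(\SS)$ with range $Y$. Since $BY_i/BY_{i-1}$ is an image of $Y_i/Y_{i-1}$, the sequence $(BA_1,\ldots,BA_r)$ is triangular. Its terms lie in $\L_{k+j}(\SS)$, and its range is $BY$.
\end{proof}

\begin{lemma}\label{onevector}
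Let $Y$ be a $k$-reachable subspace, $0\ne Y\ne V$. Then there is a vector $v\notin Y$ such that $Y+\F v$ is $(k+1)$-reachable.
\end{lemma}
\begin{proof}
As $\SS$ is generating, $XY\not\subseteq Y$ for some $X\in\SS$. Take a triangular sequence $(A_1,\ldots,A_r)$ in $\L_k(\SS)$ with range $Y$. By the proof of Lemma \ref{operations}, the sequence
\[(A_1,\ldots,A_r,XA_1,\ldots,XA_r)\]
is triangular, and its range $Y+XY$ is larger than $Y$. Its shortest initial segment whose range is not contained in $Y$ has a range of the required form.
\end{proof}

\begin{proposition}\label{filling}
If $V$ is $k$-reachable, then $l(\SS)\le k+n-1$.
\end{proposition}
\begin{proof}
Take a triangular sequence in $\L_k(\SS)$ with range $V$ and delete the terms which do not enlarge the range. We obtain $(A_1,\ldots,A_n)$ with $\dim Y_i=i$. Let $H_i$ be the right ideal of all matrices with image in $Y_i$. We show by induction on $i$ that $H_i\subseteq\L_{k+n-1}(\SS)$.

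The base. We have $H_0=0$.

The step. Choose $y\in Y_i\setminus Y_{i-1}$. Then $A_i-y\varphi\in H_{i-1}$ for some nonzero row vector $\varphi$. Likewise, given $Z\in H_i$, we have $Z-y\psi\in H_{i-1}$ for some row vector $\psi$. By Lemma \ref{row} there is $B\in\L_{n-1}(\SS)$ with $\varphi B=\psi$. Therefore
\[Z-A_iB=(Z-y\psi)-(A_i-y\varphi)B\in H_{i-1}.\]
Since $A_iB\in\L_{k+n-1}(\SS)$, the induction hypothesis gives $Z\in\L_{k+n-1}(\SS)$.

It remains to note that $H_n=M_n(\F)$.
\end{proof}

\section{Basic properties of triangularizable sets and their depth}

Let $\T\subset M_n(\F)$ be a finite {\em triangularizable} set, that is, all its elements are upper triangular in some basis of $V$. Put $\B=\L(\T)$. In this section a {\em module} is a quotient $Y'/Y$ of two $\B$-invariant subspaces $Y\subseteq Y'\subseteq V$. All composition factors of a module are one-dimensional.

\begin{definition}
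The {\em depth} $d(M)$ of a module $M$ is the least $s\ge0$ for which there are ideals $\m_1,\ldots,\m_s$ of codimension one in $\B$, not necessarily distinct, such that
\[\m_s\cdots\m_1M=0.\]
An empty product of ideals is understood to be $\B$. The {\em depth of the set} $\T$ is $d(\T)=d(V)$.
\end{definition}

\begin{example}\label{single}
Let $\T=\{X\}$, where all eigenvalues of $X$ lie in $\F$. The ideals of codimension one are $(X-\lambda I)\B$, where $\lambda$ is an eigenvalue. Hence $d(\T)=\deg X$.
\end{example}

\begin{lemma}\label{depth}
Let $M$ be a module and $N$ be its submodule.
\begin{enumerate}
\item $d(M)\le\dim M$.
\item $d(M)\le d(N)+d(M/N)$.
\item If $M\ne0$, then every element of $\B$ acts on $M$ in the same way as some element of $\L_{d(M)-1}(\T)$. In particular, $\B=\L_{d(\T)-1}(\T)$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. The annihilators of the composition factors of $M$ have codimension one. Their product, in the order given by a composition series, annihilates $M$.

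2. A product annihilating $M/N$ maps $M$ into $N$. Multiply it on the left by a product annihilating $N$.

3. Let $s=d(M)$ and $\m_s\cdots\m_1M=0$. Given $T_1,\ldots,T_s\in\T$, choose $\lambda_i\in\F$ with $T_i-\lambda_iI\in\m_i$. Then
\[(T_s-\lambda_sI)\cdots(T_1-\lambda_1I)M=0.\]
So every word of length $s$ acts on $M$ as a linear combination of shorter words. Repeating this reduction deals with all longer words. The last assertion is the case $M=V$.
\end{proof}

The first inequality improves by a factor of two in the absence of operators of rank one.

\begin{lemma}\label{half}
Let $M$ be a module on which no element of $\B$ acts with rank one. Let $J$ be an ideal of $\B$, and put $Z=JM$. Then $2d(Z)\le\dim Z$.
\end{lemma}
\begin{proof}
Let $s=d(Z)$ and $\m_s\cdots\m_1Z=0$. Put $Z_0=Z$ and $Z_i=\m_iZ_{i-1}$, so that $Z_0\supseteq Z_1\supseteq\ldots\supseteq Z_s=0$. Fix $i$ with $1\le i\le s$. By the minimality of $s$, the product with $\m_i$ omitted does not annihilate $Z=JM$. Hence there are
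\[P\in\m_s\cdots\m_{i+1},\qquad Q\in\m_{i-1}\cdots\m_1J\]
with $PQM\ne0$. We have $QM\subseteq Z_{i-1}$ and $PZ_i=0$. Thus the rank of $PQ$ on $M$ is at most $\dim(Z_{i-1}/Z_i)$. This rank is neither zero nor one, so $\dim(Z_{i-1}/Z_i)\ge2$. Summation over $i$ gives the result.
\end{proof}

\begin{proposition}\label{exchange}
Let $M$ be a module on which no element of $\B$ acts with rank one. Then for every submodule $N$ of $M$,
\[d(N)+d(M)\le\dim N+d(M/N).\]
\end{proposition}
\begin{proof}
Let $J$ be the annihilator of $M/N$ in $\B$, and put $Z=JM\subseteq N$. A product of ideals annihilating $M/N$ is contained in $J$, so it maps $M$ into $Z$. Therefore
\[d(M)\le d(Z)+d(M/N).\]
Lemma \ref{depth} applied to $Z\subseteq N$ gives
\[d(N)\le d(Z)+\dim N-\dim Z.\]
Add these inequalities and use $2d(Z)\le\dim Z$, which holds by Lemma \ref{half}.
\end{proof}

\begin{example}
The condition on ranks cannot be dropped. Let $\T$ consist of one Jordan block of size $n$, and take $N=M=V$. Then the left-hand side in Proposition \ref{exchange} equals $2n$, while the right-hand side equals $n$.
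\end{example}

\section{Upper bound for the lengths of generating sets}

We now construct a triangular sequence by enlarging a $\B$-invariant subspace $Y$. If some element of $\B$ has rank one on $V/Y$, then $Y$ can be enlarged without using longer words. Otherwise longer words are used, and Proposition \ref{exchange} controls their length.

\begin{theorem}\label{key}
Let $\SS$ be a generating set of $M_n(\F)$ and $\T\subset\L_1(\SS)$ be a finite triangularizable set. Suppose that $\L_{d(\T)+e}(\SS)$ contains a matrix of rank one, where $e\ge0$. Then $V$ is $(n-1+e)$-reachable, and
\[l(\SS)\le2n-2+e.\]
\end{theorem}
\begin{proof}
Let $\B=\L(\T)$. For a $\B$-invariant subspace $Y$ put
\[h(Y)=\dim Y+d(V/Y)+e-1.\]
If $Y\subseteq Y'$ are $\B$-invariant, then $d(V/Y)\le\dim(Y'/Y)+d(V/Y')$ by Lemma \ref{depth}, and hence $h(Y)\le h(Y')$. We have
\[h(0)=d(\T)+e-1,\qquad h(V)=n+e-1.\]
Since $\T\subset\L_1(\SS)$, item 3 of Lemma \ref{depth} shows that for every $\B$-invariant $Y$,
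\begin{equation}\label{available}
\B=\L_{d(\T)-1}(\T)\subseteq\L_{h(Y)}(\SS).
\end{equation}

Call $Y$ {\em good} if it is $\B$-invariant and $h(Y)$-reachable. The zero subspace is good. We prove that every good subspace $Y\ne V$ is contained in a strictly larger good subspace $Y'$. Put $M=V/Y$ and consider two cases.

1. Assume that some $B\in\B$ acts on $M$ with rank one. Let $B_1,\ldots,B_s$ be a basis of $\B$, and put
\[Y'=Y+B_1BV+\ldots+B_sBV=Y+\B BV.\]
This subspace is $\B$-invariant and strictly contains $Y$. Each $B_iB$ has rank at most one on $M$, and it belongs to $\L_{h(Y)}(\SS)$ by \eqref{available}. Append $B_1B,\ldots,B_sB$ to a triangular sequence in $\L_{h(Y)}(\SS)$ with range $Y$. The result is a triangular sequence with range $Y'$. Since $h(Y)\le h(Y')$, the subspace $Y'$ is good.

2. Assume that no element of $\B$ acts on $M$ with rank one. There is a vector $v\notin Y$ such that $Y+\F v$ is $(h(Y)+1)$-reachable. For $Y\ne0$ this is Lemma \ref{onevector}. For $Y=0$ we have $h(0)+1=d(\T)+e$, and we take a vector spanning the image of the given matrix of rank one.

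Put $Y'=Y+\B v$ and $N=Y'/Y$. Then $N$ is a nonzero submodule of $M$, generated by $v+Y$. By item 3 of Lemma \ref{depth} and the invariance of $Y$,
\[Y'=Y+\L_{d(N)-1}(\T)v=\sum_w w(Y+\F v),\]
where $w$ runs over the words in $\T$ of length at most $d(N)-1$, including $I$. All these words lie in $\L_{d(N)-1}(\SS)$. By Lemma \ref{operations}, the subspace $Y'$ is $(h(Y)+d(N))$-reachable. Finally, Proposition \ref{exchange} gives
\begin{align*}
h(Y)+d(N)&=\dim Y+d(M)+d(N)+e-1\\
&\le\dim Y+\dim N+d(M/N)+e-1=h(Y').
\end{align*}
Thus $Y'$ is good.

After finitely many enlargements we reach $V$. So $V$ is good, that is, $(n-1+e)$-reachable. The bound on $l(\SS)$ follows from Proposition \ref{filling}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{extension} we may assume that $\F=\overline\F$. By Lemma \ref{depth}, the given matrix of rank one lies in $\L(\T)=\L_{d(\T)-1}(\T)\subseteq\L_{d(\T)}(\SS)$. Apply Theorem \ref{key} with $e=0$.
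\end{proof}

\begin{corollary}\label{finishing}
Let $\SS$ be a generating set of $M_n(\F)$ and $X\in\L_1(\SS)$. If $\L_k(\SS)$ contains a matrix of rank one, then
\[l(\SS)\le2n-2+\max\{0,\,k-\deg X\}.\]
\end{corollary}
\begin{proof}
Pass to $\overline\F$, which changes neither $l(\SS)$ nor $\deg X$. Then apply Theorem \ref{key} to $\T=\{X\}$, using Example \ref{single}.
\end{proof}

Every generating set contains a matrix of degree at least two, so this corollary includes Theorem \ref{shitov}.

The bound of Theorem \ref{main} is attained for every $n$ and every field. Complex pairs of the following kind were studied in \cite{LR}; we give a direct verification.

\begin{example}
Let $E_{ij}$ be the matrix units and $e_1$ be the first coordinate column. Put
\[X=\sum_{i=1}^{n-1}(E_{i,i+1}+E_{i+1,i}),\qquad E=E_{11},\qquad\SS=\{X,E\}.\]
The vectors $X^ie_1$, $0\le i<n$, form a basis of $V$. Hence the matrices $X^iEX^j=(X^ie_1)(X^je_1)^{\top}$ span $M_n(\F)$, and $\SS$ is generating. Theorem \ref{main} applies with $\T=\{E\}$.

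Since $EX^jE$ is a multiple of $E$, the space $\L_{2n-3}(\SS)$ is spanned by powers of $X$ and by the matrices $X^iEX^j$ with $i+j\le2n-4$. The former are symmetric. The latter have zero entries in positions $(n,n-1)$ and $(n-1,n)$, because $X^ie_1$ is supported on the first $i+1$ coordinates. So these two entries are equal for every matrix in $\L_{2n-3}(\SS)$. Therefore $l(\SS)=2n-2$.
\end{example}

\section{Upper bound for particular classes of generating sets}

\begin{corollary}\label{classes}
Let $\SS=\{A_1,\ldots,A_g\}$ be a generating set of $M_n(\F)$, and let $L$ be the $\overline\F$-span of $I,A_1,\ldots,A_g$. Each of the following conditions implies $l(\SS)\le2n-2$.
\begin{enumerate}
\item Some $X\in L$ has an eigenvalue with a unique largest Jordan block. This holds, for instance, if $X$ has a simple eigenvalue, rank $1$, or rank $n-1$.
\item Some $X\in L$ satisfies $\deg X>n/2$.
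\item Some finite triangularizable set $\T\subset L$ satisfies $l(\T)\ge\lfloor n/2\rfloor$.
\item Some finite triangularizable set $\T\subset L$ has only one common eigenvector, up to a scalar factor.
\item The joint characteristic polynomial $f=\det(t_0I+t_1A_1+\ldots+t_gA_g)$ has an irreducible factor of multiplicity one in $\overline\F[t_0,\ldots,t_g]$.
\end{enumerate}
\end{corollary}
\begin{proof}
We assume that $\F=\overline\F$ and check the hypothesis of Theorem \ref{main}.

1. Let $\lambda$ be the eigenvalue, $m(t)$ be the minimal polynomial of $X$, and $q(t)=m(t)/(t-\lambda)$. The matrix $q(X)$ has rank one on each largest Jordan block for $\lambda$ and vanishes on all other blocks. Hence it has rank one, and we take $\T=\{X\}$.

2. Since $l(\{X\})=\deg X-1$, this is a case of item 3.

3. By Lemma \ref{depth} we have $d(\T)\ge l(\T)+1>n/2$. If $\L(\T)$ contained no matrix of rank one, then Lemma \ref{half} with $M=V$ and $J=\L(\T)$ would give $2d(\T)\le n$.

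4. As a left module over itself, $\L(\T)$ embeds in $V^n$. So its composition factors are one-dimensional, and it has a one-dimensional left ideal $\F B$. Every nonzero column of $B$ is a common eigenvector of $\T$. Hence $B$ has rank one.

5. Write $f=pq$, where $p$ is irreducible and does not divide $q$. By item 1 it suffices to find a matrix of rank $n-1$ in $L$. Suppose there is none. Then at every zero of $p$ the matrix $t_0I+\sum t_iA_i$ has rank at most $n-2$. All its cofactors vanish, and hence so do all partial derivatives of $f$. By the Nullstellensatz, $p$ divides $\partial_if=q\,\partial_ip+p\,\partial_iq$ for every $i$. Thus $p$ divides $\partial_ip$, which forces $\partial_ip=0$ by degree. In characteristic zero this makes $p$ constant. In positive characteristic it makes $p$ a proper power, since $\F$ is algebraically closed. Both conclusions contradict irreducibility.
\end{proof}

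The next example shows that triangularizable sets cover cases which single matrices do not.

\begin{example}
Let $V$ be the exterior algebra of $\C^r$, where $r\ge2$, so that $n=2^r$. Let $P_i$ be exterior multiplication by the $i$th basis vector, and $Q_i$ be contraction with the $i$th dual basis vector. These operators satisfy the Clifford relations and generate $M_n(\C)$. A nonzero matrix $X=\sum(\alpha_iP_i+\beta_iQ_i)$ has trace zero and satisfies $X^2=cI$, where $c=\sum\alpha_i\beta_i$. If $c\ne0$, it is diagonalizable with two eigenvalues of multiplicity $n/2$. If $c=0$, then $XX'+X'X=I$ for a suitable multiple $X'$ of a generator. In this case the kernel of $X$ equals its image, so $X$ has $n/2$ Jordan blocks of size two. Thus item 1 of Corollary \ref{classes} fails. However, item 4 holds for $\T=\{P_1,\ldots,P_r\}$, whose common eigenvectors all lie in the top exterior power.
\end{example}

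\begin{corollary}
If a generating set $\SS$ of $M_n(\R)$ consists of matrices with nonnegative off-diagonal entries, then $l(\SS)\le2n-2$.
\end{corollary}
\begin{proof}
For large $c$ the matrix $X=cI+\sum_{A\in\SS}A$ is nonnegative. There is no cancellation off the diagonal, so every coordinate subspace invariant under $X$ is invariant under $\SS$. Hence $X$ is an irreducible nonnegative matrix. By the Perron--Frobenius theorem \cite[Theorem 8.4.4]{HJ}, its spectral radius is a simple eigenvalue. Apply item 1 of Corollary \ref{classes}.
\end{proof}

Length bounds also shorten Specht's trace criterion for unitary similarity. For arbitrary matrices, the bound of \cite{Spr} requires words of length $O(n\log n)$. The argument below is the standard one; compare \cite[Corollary 2.8]{FGG}.

\begin{corollary}
Let $A,B\in M_n(\C)$. Suppose that $\{A,A^*\}$ is a generating set satisfying one of the conditions of Corollary \ref{classes}. Then $A$ and $B$ are unitarily similar if and only if $\tr w(A,A^*)=\tr w(B,B^*)$ for all words $w$ of length at most $4n-3$.
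\end{corollary}
\begin{proof}
Only sufficiency needs a proof. Equip $M_n(\C)$ with the inner product $\tr(Z_2^*Z_1)$. For noncommutative polynomials $p$ of degree at most $2n-2$, put $\Phi(p(A,A^*))=p(B,B^*)$. The trace equalities up to length $4n-4$ show that $\Phi$ is well defined and isometric. By Corollary \ref{classes} its domain is $M_n(\C)$, so it is bijective. The equalities up to length $4n-3$ now give $\Phi(AZ)=B\Phi(Z)$ and $\Phi(A^*Z)=B^*\Phi(Z)$ for all $Z$, since in each case both sides have the same inner product with every $\Phi(Z')$. As $\Phi(I)=I$, it follows that $\Phi(w(A,A^*))=w(B,B^*)$ for all words $w$. Thus $\Phi$ is a $*$-automorphism of $M_n(\C)$, hence a unitary conjugation, and it takes $A$ to $B$.
\end{proof}

\begin{remark}\label{open}
Our results leave Conjecture \ref{paz} open only for generating sets with all of the following properties over $\overline\F$. Every linear combination of the generators has at least two largest Jordan blocks for each of its eigenvalues. Every irreducible factor of the joint characteristic polynomial is repeated. For every finite triangularizable set $\T\subset\L_1(\SS)$, the space $\L_{d(\T)}(\SS)$ contains no matrix of rank one.
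\end{remark}

\end{document}
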